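# Causal simplicity and Hausdorff lightspaces of arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrera and Sánchez proved that three properties are equivalent for a globally hyperbolic cone structure with smooth timelike boundary: lightconvexity of the boundary, causal simplicity of the interior, and Hausdorffness of its space of light rays. We prove this equivalence in dimension at least three for every open set with globally hyperbolic closure. Nothing is assumed about the regularity or the causal character of the boundary. In particular, the converse of the Hedicke–Suhr theorem holds, and causal simplicity of an open subset of a globally hyperbolic spacetime is a local property of its boundary. We also disprove the conjecture of Bautista, Ibort, Lafuente and Low that strongly causal, null pseudoconvex spacetimes are causally simple.

## 1. Introduction

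Let $X$ be a manifold without boundary, of dimension $n+1$, with a smooth strongly convex cone structure $\mathcal C$ in the sense of [9, 7]. The future light cones of a spacetime are the main example. Fix a complete Riemannian metric $h$ on $X$. All lengths refer to $h$.

A *light ray* is a cone geodesic (a lightlike pregeodesic), and a *light segment* is a compact arc of one. An open set $\Omega\subset X$ is *causally simple* if it contains no closed causal curve and the sets $J^\pm_\Omega(p)$, defined by causal curves in $\Omega$, are closed in $\Omega$. The space of inextendible light rays of $\Omega$ is denoted $\mathcal N(\Omega)$.

### Previous results

* Low [10] showed that the lightspace of a strongly causal spacetime is Hausdorff if and only if the spacetime is *null pseudoconvex*: light segments with endpoints in a compact set stay in a compact set.
* Hedicke and Suhr [6, Theorems 2.5 and 2.7] proved that a causally simple open subset of a globally hyperbolic Lorentzian spacetime has Hausdorff lightspace, and that this fails for general causally simple spacetimes. They proved the converse for simply connected surfaces.
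* Herrera and Sánchez [7, Theorem 1.2] proved the equivalence stated in the abstract when the boundary is smooth and timelike. For the equivalence of lightconvexity with causal simplicity of the interior, they need the manifold with boundary to be only causally simple [7, Theorem 3.11].
* Bautista, Ibort, Lafuente and Low [2] conjectured that strongly causal, null pseudoconvex spacetimes are causally simple. A stronger statement, involving only maximizing light rays, was claimed in [15]. It was refuted by Hedicke, Minguzzi, Schinnerl, Steinbauer and Suhr [5]. They also proved that an open connected subset of a complete Riemannian manifold is convex if and only if it is pseudoconvex for minimizing geodesics. To my knowledge, the conjecture itself has remained open.

### New results

A *barrier* at $x\in\partial\Omega$ is a smooth function $\varphi$ near $x$ with $\varphi(x)=0$, $d\varphi_x\ne0$ and $\{\varphi>0\}\subset\Omega$. It is *timelike* if $\ker d\varphi_x$ contains a timelike vector.

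**Definition.** The open set $\Omega$ is *lightconvex* if, for every $x\in\partial\Omega$, every timelike barrier $\varphi$ at $x$ and every light ray $\gamma$ with $\gamma(0)=x$,
$$(\varphi\circ\gamma)'(0)=0\quad\Longrightarrow\quad(\varphi\circ\gamma)''(0)\le0. \tag{1}$$

This does not depend on the parametrization of $\gamma$. For a smooth timelike boundary it is the lightconvexity of [7], by Corollary C below.

We call $\overline\Omega$ *globally hyperbolic* if, for each compact subset of $X$, the causal curves in $\overline\Omega$ with endpoints in that subset have bounded length. This holds for every open subset of a globally hyperbolic $X$. It also holds for the interior of a globally hyperbolic manifold with timelike boundary (see Section 5).

**Theorem A.** *Let $\dim X\ge3$, and let $\Omega\subset X$ be any open set with globally hyperbolic closure. The following are equivalent.*

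* (a) *$\Omega$ is lightconvex.*
* (b) *$\Omega$ is causally simple.*
* (c) *$\mathcal N(\Omega)$ is Hausdorff.*
* (d) *(Continuity principle.) If light segments contained in $\Omega$ converge to a light segment with endpoints in $\Omega$, then the limit is contained in $\Omega$.*

For general open sets, the previously known implication was (b)⇒(c) with $X$ globally hyperbolic and Lorentzian [6]. The implications (c)⇒(b), (a)⇒(b) and (a)⇒(c) are new even in that case.

Theorem A comes from a more precise statement, which also extends [7, Theorem 3.11]. We need two more terms.

* $\overline\Omega$ is *strongly causal* if each neighbourhood $U$ of a point of $\overline\Omega$ contains a neighbourhood $U'$ of that point such that causal curves in $\overline\Omega$ with endpoints in $U'$ stay in $U$.
* $\Omega$ is *tame* if the following condition and its time reverse hold. Whenever $p,q\in\Omega$ and $q\in\overline{J^+_\Omega(p)}$, there are causal curves in $\Omega$, of bounded length, from $p$ to points $q_k\to q$.

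**Theorem B.** *Let $\dim X\geq 3$ and let $\Omega\subset X$ be open.*

1. *Conditions (a) and (d) are equivalent, with no causality assumption.*
2. *If $\overline\Omega$ is strongly causal, then $\Omega$ is causally simple if and only if it is lightconvex and tame.*

**Corollary C.** *Let $\dim X\ge3$, and suppose that near each boundary point $\Omega$ is the region above a $C^{1,1}$ graph, of arbitrary and possibly varying causal character. Then lightconvexity is equivalent to each of the following.*

* (a′) *At almost every boundary point with timelike tangent hyperplane, the inward second fundamental form is nonnegative on lightlike tangent vectors.*
* (d′) *Every light segment in $\overline\Omega$ with endpoints in $\Omega$ lies in $\Omega$.*

Thus no condition is needed at the degenerate boundary points, which are excluded in [7].

**Corollary D.** *Let $X$ be globally hyperbolic, with $\dim X\ge3$.*

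1. *An open set $\Omega$ is causally simple if and only if each boundary point has an open neighbourhood $U$ such that $\Omega\cap U$ is causally simple.*
2. *Unions of increasing sequences, and interiors of arbitrary intersections, of causally simple open sets are causally simple. In particular, every open set lies in a smallest causally simple open set.*

The last result shows that the compactness assumptions cannot be dropped, even when $\Omega=X$.

**Theorem E.** *For every $n\ge2$, the metric*
$$g=-2\,du\,dv+|dy|^2-\Big(|y|^2-(1+|y|^2)^{3/4}\Big)du^2,\qquad (u,y,v)\in\mathbb R\times\mathbb R^{n-1}\times\mathbb R,$$
*is stationary, geodesically complete, causally continuous and null pseudoconvex, and its lightspace is Hausdorff. It is not causally simple. Hence the conjecture of [2] is false in every dimension at least three.*

**Sources of the methods.** The continuity principle is modelled on the *Kontinuitätssatz* of complex analysis. Open-and-closed arguments for achronal or minimizing segments appear in [6, 5]. Touching a closed set by test functions is standard in viscosity theory [3], and strictly null convex comparison hypersurfaces are used in [8, 7]. Theorem E uses Eisenhart's correspondence between light rays and mechanics (see [12]) and Penrose's focusing of plane waves [14]. The main new steps are Lemma 1 and Proposition 4.

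## 2. Preliminaries

Causal vectors are future-directed. Causal curves are Lipschitz, with velocity causal or zero almost everywhere. Closed causal curves are understood to be nonconstant. The relation $\ll$ is defined by piecewise smooth timelike curves.

Choose a Lorentz–Finsler metric $\mathcal L$ with cone $\mathcal C$, positive on timelike vectors [9]. Light rays are its lightlike geodesics, up to parametrization. For lightlike $w$, let $\nu_w=\partial\mathcal L/\partial\dot x\,(w)$. The kernel of $\nu_w$ is the hyperplane tangent to the cone at $w$. On causal vectors $\nu_w\ge0$, with equality only on multiples of $w$.

Let $\pi:\Sigma\to X$ be the bundle of $h$-unit lightlike vectors. Unit speed light rays define a complete flow $\Phi_t$ on $\Sigma$. Put $\gamma_w(t)=\pi\Phi_t(w)$. Define a nowhere zero one-form on $\Sigma$ by $\theta_w=\nu_w\circ d\pi$.

We use five standard facts. For the first three in the Finsler setting, see [13, 1, 9, 4].

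**(F1)** In any open set, $\ll$ is an open relation. A causal curve whose endpoints are not related by $\ll$ is a reparametrized light segment.

**(F2)** Every point has a neighbourhood $U$ such that each light segment in $U$ is, up to parametrization, the only causal curve in $U$ between its endpoints.

**(F3)** A sequence of causal curves of bounded length, starting in a compact set, has a subsequence that converges uniformly to a causal curve after constant speed parametrization on $[0,1]$.

**(F4)** (Gauss lemma.) $\Phi_t^*\theta$ is a positive multiple of $\theta$.

Indeed, for a family $\gamma_\lambda(s)$ of affinely parametrized lightlike geodesics, the Euler–Lagrange equations give $\partial_s\big(\nu_{\dot\gamma}(\partial_\lambda\gamma)\big)=\partial_\lambda\mathcal L(\dot\gamma)=0$. Reparametrizing rescales $\nu_{\dot\gamma}$ by a positive factor and changes $\partial_\lambda\gamma$ by a multiple of $\dot\gamma$.

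**(F5)** (Conjugate points are isolated.) Fix $w_0\in\Sigma_x$. The map $\Sigma_x\times\mathbb R\to X$, $(w,\ell)\mapsto\gamma_w(\ell)$, is an immersion at $(w_0,\ell)$ for all $\ell>0$ outside a discrete set.

To see this, use an affine parameter $s$ and a parallel orthonormal frame of $\ker\nu_{\dot\gamma}/\mathbb R\dot\gamma$. The derivative in $w$, modulo $\dot\gamma$, is a matrix $A$ with $A''+RA=0$, $A(0)=0$, $A'(0)=I$ and $R$ symmetric (see [11]). Hence $A^TA'$ is symmetric. So $A'(s_1)$ maps $\ker A(s_1)$ isomorphically onto $(\operatorname{im}A(s_1))^\perp$. Therefore $\det A$ vanishes at $s_1$ to the finite order $\dim\ker A(s_1)$.

**The space of segments.** Identify $(w,\ell)\in\Sigma\times[0,\infty)$ with the segment $\gamma_w|_{[0,\ell]}$. This defines convergence of segments. Let $\mathcal S(\Omega)$ be the set of segments with both endpoints in $\Omega$, and let $\mathcal S_0(\Omega)$ be the set of segments contained in $\Omega$. Both sets are open.

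Condition (d) says that $\mathcal S_0(\Omega)$ is closed in $\mathcal S(\Omega)$. Equivalently,
$$\text{every path in }\mathcal S(\Omega)\text{ that meets }\mathcal S_0(\Omega)\text{ lies in }\mathcal S_0(\Omega).\tag{2}$$

All of (a)–(d) are invariant under time reversal $\mathcal C\mapsto-\mathcal C$.

## 3. Lightconvexity implies the continuity principle

In this section $n\ge2$. We first prove (2) for paths transverse to $\ker\theta$.

**Lemma 1.** *Let $\Omega$ be lightconvex and $\ell>0$. Let $w_v$, $v\in[0,1]$, be a smooth path in $\Sigma$ with $\theta(\partial_vw_v)\neq0$ and $(w_v,\ell)\in\mathcal S(\Omega)$ for all $v$. If $(w_0,\ell)\in\mathcal S_0(\Omega)$, then $(w_v,\ell)\in\mathcal S_0(\Omega)$ for all $v$.*

*Proof.* The path can be extended slightly, so it suffices to treat $v<1$. Reversing time and traversing the segments backwards changes the sign of $\theta$, by (F4). So we may assume $\theta(\partial_vw_v)>0$.

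**Step 1: coordinates.** Put $\Gamma(u,v)=\gamma_{w_v}(u)$. By (F4), $\nu_{\partial_u\Gamma}(\partial_v\Gamma)>0$. Choose smooth fields $E_1,\dots,E_{n-1}$ along $\Gamma$ that complete $\partial_u\Gamma$ to a basis of $\ker\nu_{\partial_u\Gamma}$. Set
$$\Psi(u,y,v)=\exp^h_{\Gamma(u,v)}\Big(\sum_i y_iE_i\Big),\qquad Q=[0,\ell]\times\{|y|\le\delta\}\times[0,1].$$
For small $\delta$, the map $\Psi$ is a local diffeomorphism near $Q$. It sends the faces $u=0$, $u=\ell$ and $v=0$ into $\Omega$. We pull everything back by $\Psi$. Since (1) is local, $\Psi$ need not be injective.

On $\{y=0\}$, the $u$-lines are light rays and $\nu_{\partial_u}$ is a positive multiple of $dv$. After shrinking $\delta$, the lightlike vectors near $\partial_u$ with $du=1$ are
$$\big(1,\,P,\,L(u,y,v,P)\big),\qquad |P|\le\delta,$$
with $L$ smooth. Light rays in these directions, parametrized by $u$, satisfy
$$y'=P,\qquad v'=L,\qquad P'=F(u,y,v,P),$$
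with $F$ smooth.

We claim that at $y=P=0$, for all $u$ and $v$,
$$F=0,\qquad L=0,\qquad L_P=0,\qquad L_y=0,\qquad L_{PP}>0. \tag{3}$$
The first two equalities hold because the $u$-lines are light rays. Along these lines $\mathcal L_{\dot y}=0$ and $\mathcal L_{\dot v}>0$, so the Euler–Lagrange equations give $\mathcal L_y=0$. Differentiating the identity $\mathcal L(u,y,v;1,P,L)=0$ now gives $L_P=L_y=0$ and $L_{PP}=-\mathcal L_{\dot y\dot y}/\mathcal L_{\dot v}$. This matrix is positive definite by strong convexity, which proves (3).

Write $r=|y|$. Let $L'=L_u+L_y\cdot P+L_vL+L_P\cdot F$ be the derivative of $L$ along light rays. Shrink $\delta$ again. By (3) and Taylor's theorem, there are $c,C>0$ such that, on $Q\times\{|P|\le\delta\}$,
$$|F|\le C(r+|P|),\qquad c|P|^2-Cr^2\le L\le C(r^2+|P|^2),\qquad |L'|\le C(r^2+|P|^2). \tag{4}$$

**Step 2: the barrier.** Let $Z=Q\setminus\Psi^{-1}(\Omega)$, a compact set. Suppose, for a contradiction, that $(u_0,0,v_0)\in Z$ with $v_0<1$. Make the following choices in order.

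* Take $K\ge1$ with $K^2\ge(C+2)K+4C+5$.
* Take $\Lambda\ge2C(1+K^2)$ with $(K+1)\sqrt{2/\Lambda}<\delta/2$. Put $\kappa(u)=\Lambda e^{2K(\ell-u)}$.
* Take $N>4(C+2)\kappa(0)/c$.
* Put $b(u)=\varepsilon e^{Nu}$ and $\sigma=\sqrt{2b'/c}$. Take $\varepsilon>0$ so small that $b<1-v_0$ and $\sigma<\delta/2$ on $[0,\ell]$.

Let $x=(u,y,v)$ be a maximum point on $Z$ of
$$\psi=b(u)-\tfrac12\kappa(u)|y|^2-v.$$
Since $\psi(x)>-v_0$, we have $\frac12\kappa r^2+v<1$ at $x$. Thus $v<1$ and $(K+1)r<\delta/2$. As $Z$ misses the remaining three faces, $x$ is interior to $Q$.

Points near $x$ with $\psi>\psi(x)$ therefore lie in $\Omega$. Since $d\psi\neq0$, it follows that $x\in\partial\Omega$ and that $\psi-\psi(x)$ is a barrier at $x$.

**Step 3: a tangent light ray.** Write $y=re$ with $|e|=1$. If $y=0$, take any unit vector $e$; this uses $n\ge2$. Consider the light rays through $x$ with
$$P=(Kr+\mu)e,\qquad -r\le\mu\le r+\sigma.$$
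They all have $|P|<\delta$. Since $\kappa'=-2K\kappa$, the derivative of $\psi$ along such a ray at $x$ is
$$\psi'=b'+K\kappa r^2-\kappa\,y\cdot P-L=b'-\kappa r\mu-L.$$
For $\mu=-r$, (4) gives
$$\psi'\ge b'+\big(\kappa-C(1+K^2)\big)r^2>0.$$
For $\mu=r+\sigma$ we have $|P|\ge\sigma$, and (4) gives
$$\psi'\le b'-\kappa r^2-c\sigma^2+Cr^2\le-b'<0.$$
So $\psi'=0$ for some intermediate $\mu$, which we now fix.

The two extreme lightlike vectors are not proportional, so their strict convex combinations are timelike. One of these combinations lies in $\ker d\psi_x$. Hence the barrier is timelike.

**Step 4: the second derivative.** Along the chosen ray, at $x$,
$$\begin{aligned}\psi''&=b''-\kappa\big(2K^2r^2-4K\,y\cdot P+|P|^2\big)-\kappa\,y\cdot F-L'\\&=b''+\kappa\big(K^2r^2+2Kr\mu-\mu^2\big)-\kappa\,y\cdot F-L'.\end{aligned}$$
The range of $\mu$ gives $r\mu\ge-r^2$ and $\mu^2\le2r^2+4b'/c$. By (4) and the choice of $\Lambda$,
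$$|y\cdot F|\le C(K+2)r^2+C\mu^2,\qquad |L'|\le\kappa(r^2+\mu^2).$$
Consequently
$$\begin{aligned}\psi''&\ge b''+\kappa\big(K^2-(C+2)K-2C-1\big)r^2-(C+2)\kappa\mu^2\\&\ge\Big(N-\frac{4(C+2)\kappa}{c}\Big)b'+\kappa\big(K^2-(C+2)K-4C-5\big)r^2>0.\end{aligned}$$
This contradicts (1). ∎

**Proposition 2.** *If $\dim X\ge3$, then (a) implies (d).*

*Proof.* Let $(w_k,\ell_k)\in\mathcal S_0(\Omega)$ converge to $(w,\ell)\in\mathcal S(\Omega)$. The case $\ell=0$ is trivial, so let $\ell>0$. Since $\gamma_w(\ell)\in\Omega$, we also have $(w_k,\ell)\in\mathcal S_0(\Omega)$ for large $k$.

Work in a chart of $\Sigma$ at $w$. Choose $\xi$ with $\theta_w(\xi)>0$, and put $w^*=w+t\xi$ with $t>0$ small. The straight path from $w$ to $w^*$ is transverse to $\ker\theta$, and the corresponding segments of length $\ell$ lie in $\mathcal S(\Omega)$. For large $k$, the same holds for the straight path from $w_k$ to $w^*$.

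Apply Lemma 1 from $w_k$ to $w^*$, and then from $w^*$ to $w$. This gives $(w,\ell)\in\mathcal S_0(\Omega)$. ∎

## 4. The continuity principle implies causal simplicity

In this section $n\ge1$. The next lemma produces light segments in $\Omega$ from arbitrary curves in $\Omega$ that approximate a light segment.

**Lemma 3.** *Assume (d). Let $\ell>0$ and $\gamma_w(\ell)\in\Omega$. Let $\tau:[s_0,s_1]\to[0,\ell]$ be continuous, with $\tau(s_0)=0$ and $\tau(s_1)=\ell$. Suppose continuous curves $c_k:[s_0,s_1]\to\Omega$ converge uniformly to $\gamma_w\circ\tau$. If $(w_k,\ell_k)\to(w,\ell)$ and $\pi(w_k)=c_k(s_0)$, then $(w_k,\ell_k)\in\mathcal S_0(\Omega)$ for large $k$.*

*Proof.* For large $k$ there are continuous lifts $W_k:[s_0,s_1]\to\Sigma$ of $c_k$, with $W_k(s_0)=w_k$, that converge uniformly to $\Phi_{\tau(s)}w$. To construct them, transport $\Phi_{\tau(s)}w$ to $c_k(s)$ along the short $h$-geodesic. Then add a uniformly small correction to obtain the required initial value, and project fibrewise onto $\Sigma$.

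Consider the path of segments
$$s\longmapsto\Big(W_k(s),\ \big(1-\tau(s)/\ell\big)\ell_k\Big).$$
Their initial points $c_k(s)$ lie in $\Omega$. Their final points converge to $\gamma_w(\ell)\in\Omega$, uniformly in $s$. So the path lies in $\mathcal S(\Omega)$ for large $k$. At $s_1$ the segment is a single point of $\Omega$, and at $s_0$ it is $(w_k,\ell_k)$. Apply (2). ∎

**Proposition 4.** *If $\Omega$ is tame and satisfies (d), then all the sets $J^\pm_\Omega(p)$ are closed in $\Omega$.*

*Proof.* By time reversal, it suffices to treat $J^+_\Omega(p)$. Let $G$ be its closure in $\Omega$, and suppose $q\in G\setminus J^+_\Omega(p)$. Then
$$G\cap I^-_\Omega(z)=\emptyset\qquad\text{for every }z\in J^-_\Omega(q). \tag{5}$$
Otherwise the open set $I_\Omega^-(z)$ would meet $J^+_\Omega(p)$, and $q$ would lie in $J^+_\Omega(p)$.

By tameness and (F3), there are causal curves $c_k:[0,1]\to\Omega$ starting at $p$ that converge uniformly to a causal curve $c$ in $\overline\Omega$ from $p$ to $q$. Every point of $c$ that lies in $\Omega$ belongs to $G$. By (5) and (F1), a nonconstant final arc of $c$ is a light segment.

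Let $\gamma:\mathbb R\to X$ be the unit speed light ray extending this arc, with $\gamma(0)=q$. Put $\tau(s)=-\operatorname{length}(c|_{[s,1]})$. Let $s_0$ be the least number such that $c=\gamma\circ\tau$ on $[s_0,1]$. Then $t_0:=\tau(s_0)<0$.

If $s_0=0$, apply Lemma 3 to the curves $c_k$ and the constant sequence of segments $\gamma|_{[t_0,0]}$. It shows that $\gamma([t_0,0])\subset\Omega$. So $q\in J^+_\Omega(p)$, a contradiction.

Hence $s_0>0$. Put $x_0=\gamma(t_0)$; this point may lie on $\partial\Omega$. We show that $c$ follows $\gamma$ beyond $x_0$ into the past.

**An arrival time function.** By (F5), choose $t_1\in(t_0,0)$ such that $\gamma([t_1,0])\subset\Omega$ and the map $(w,\ell)\mapsto\gamma_w(\ell)$, $w\in\Sigma_{x_0}$, is an immersion at $(\dot\gamma(t_0),t_1-t_0)$. By (F4) and a dimension count, the image of its differential is $\ker\nu_{\dot\gamma(t_1)}$.

Let $\beta$ be a smooth timelike curve in $\Omega$ with $\beta(0)=\gamma(t_1)$. It is transverse to that hyperplane. The implicit function theorem gives smooth maps $w(x)\in\Sigma_x$, $\ell(x)>0$ and $T(x)$, defined on a neighbourhood $O$ of $x_0$ in $X$, such that
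$$\gamma_{w(x)}(\ell(x))=\beta(T(x)). \tag{6}$$
By local uniqueness, their values at $\gamma(t)$ are $\dot\gamma(t)$, $t_1-t$ and $0$ for $t$ near $t_0$.

Differentiate (6) and apply the covector $\nu$ of the final velocity. This covector is positive on $\dot\beta$, so (F4) shows that
$$dT_x\text{ is a positive multiple of }\nu_{w(x)}. \tag{7}$$

**The function $T$ vanishes along $c$ just before $s_0$.** Choose an interval $I=[s_0-\epsilon,s_0]\subset[0,1]$ with $c(I)\subset O$. For large $k$, also $c_k(I)\subset O$. By (6), the segments
$$\big(w(c_k(s)),\,\ell(c_k(s))\big),\qquad s\in I,$$
form a path in $\mathcal S(\Omega)$.

Choose $s_1>s_0$ with $\tau(s_1)=t_1$. Lemma 3, applied to $\gamma|_{[t_0,t_1]}$ and $c_k|_{[s_0,s_1]}$, shows that the segment at $s=s_0$ lies in $\Omega$ for large $k$. By (2), all segments of the path lie in $\Omega$.

Following $c_k$ and then one of these segments gives $\beta(T(c_k(s)))\in J^+_\Omega(p)$. In the limit, $\beta(T(c(s)))\in G$. Now (5), with $z=\beta(0)$, gives $T(c(s))\ge0$ on $I$.

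By (7), $T\circ c$ is nondecreasing on $I$, and it vanishes at $s_0$. So $T\circ c=0$ on $I$.

**Conclusion.** By (7) again, $\nu_{w(c)}(\dot c)=0$ almost everywhere on $I$. Hence $\dot c=|\dot c|\,w(c)=\tau'w(c)$ there. The curve $\gamma\circ\tau$ solves the same differential equation near $s_0$ and has the same value at $s_0$. By uniqueness, $c=\gamma\circ\tau$ slightly to the left of $s_0$. This contradicts the minimality of $s_0$. ∎

## 5. Proofs of Theorems A and B

**Lemma 5.** *Condition (d) implies (a). If $\overline\Omega$ is strongly causal, then (b) implies (a).*

*Proof.* Suppose (1) fails for a barrier $\varphi$ at $x$ and a ray $\gamma=\gamma_w$. Then $\varphi(\gamma(t))>0$ for small $t\ne0$.

Choose a smooth path $w_\lambda$ in $\Sigma$ with $w_0=w$ and $\partial_\lambda\varphi(\pi w_\lambda)>0$ at $\lambda=0$. Then $\partial_\lambda\varphi(\gamma_{w_\lambda}(t))>0$ near $(\lambda,t)=(0,0)$. So, for small $t,\lambda>0$, the segments $\gamma_{w_\lambda}|_{[-t,t]}$ lie in $\Omega$. As $\lambda\downarrow0$ they converge to $\gamma|_{[-t,t]}$, which has endpoints in $\Omega$ and contains $x\notin\Omega$. Thus (d) fails.

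Suppose in addition that (b) holds. Then the causal relation of $\Omega$ is closed. Indeed, let $p_k\le q_k$ converge to $p,q$ in $\Omega$. For each $q'\gg q$, we have $p_k\in J^-_\Omega(q')$ for large $k$, so $p\le q'$. Letting $q'\to q$ gives $p\le q$.

Hence a causal curve in $\Omega$ joins $\gamma(-t)$ to $\gamma(t)$. If $\overline\Omega$ is strongly causal and $t$ is small, this curve stays in a neighbourhood of $x$ as in (F2). It then passes through $x$, a contradiction. ∎

**Proof of Theorem B.** Part 1 follows from Proposition 2 and Lemma 5.

For part 2, a causally simple $\Omega$ is tame, using constant sequences of curves, and it is lightconvex by Lemma 5. The converse follows from Propositions 2 and 4, since strong causality excludes closed causal curves. ∎

**Proof of Theorem A.** Global hyperbolicity of $\overline\Omega$ immediately implies that $\Omega$ is tame. It excludes closed causal curves in $\overline\Omega$, because their iterates have unbounded length. It also implies strong causality of $\overline\Omega$: otherwise (F3) would produce such a closed curve. So (a), (b) and (d) are equivalent by Theorem B.

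The space $\mathcal N(\Omega)$ is the quotient of $\Sigma|_\Omega$ by the relation $w\sim\Phi_tw$, imposed whenever $\gamma_w$ stays in $\Omega$ between $0$ and $t$. The quotient map is open. Hence $\mathcal N(\Omega)$ is Hausdorff if and only if $\sim$ is closed.

(d)⇒(c). Let $w_k\sim w_k'$ converge to $w,w'\in\Sigma|_\Omega$. After passing to a subsequence and possibly exchanging the two sequences, $w_k'=\Phi_{\ell_k}w_k$ with $(w_k,\ell_k)\in\mathcal S_0(\Omega)$. The $\ell_k$ are bounded, so we may assume $\ell_k\to\ell$. Then $w'=\Phi_\ell w$, and (d) gives $w\sim w'$.

(c)⇒(d). Let $(w_k,\ell_k)\in\mathcal S_0(\Omega)$ converge to $(w,\ell)\in\mathcal S(\Omega)$. Closedness of $\sim$ gives $\Phi_\ell w=\Phi_tw$ for some $t$ such that $\gamma_w$ lies in $\Omega$ between $0$ and $t$. If $t\ne\ell$, the arc between $t$ and $\ell$ is a closed causal curve in $\overline\Omega$. So $t=\ell$, and $(w,\ell)\in\mathcal S_0(\Omega)$. ∎

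### The earlier settings satisfy our hypotheses

Under strong causality, causal curves in a compact set have bounded length. To see this, cover the set by finitely many neighbourhoods $U_i'\subset U_i$ as in the definition, with causal curves in each $U_i$ of length at most one.

Now let $M$ be globally hyperbolic, with empty or timelike boundary. In the second case, let $X$ be $M$ with an exterior collar attached. The manifold $M$ is strongly causal, and causal curves in $M$ with endpoints in a compact set lie in finitely many compact causal diamonds. So every open subset of the interior of $M$ has globally hyperbolic closure.

Next let $M$ be causally simple with timelike boundary, as in [7, Theorem 3.11], and let $\Omega$ be its interior. Again $M$ is strongly causal. If $p,q\in\Omega$ and $q\in\overline{J_\Omega^+(p)}$, then a causal curve in $M$ joins $p$ to $q$. Let $O$ be a relatively compact open neighbourhood of that curve in $M$.

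By [7, Proposition 3.8], in a manifold with timelike boundary $p\le q\ll q'$ implies $p\ll q'$, and chronologically related interior points are chronologically related in the interior. Applied to $O$, this gives timelike curves in $O\cap\Omega$ from $p$ to points $q_k\to q$. Their lengths are bounded. The time reverse is identical, so $\Omega$ is tame.

### Dimension two

The proofs of (c)⇔(d)⇒(b) did not use $n\geq2$. Two-dimensional cone structures are Lorentzian. Together with [6, Theorem 2.5], this proves (b)⇔(c) for open subsets of globally hyperbolic surfaces as well.

In dimension two, condition (a) is vacuous, and the punctured Minkowski plane shows that it does not imply (b). For a smooth timelike boundary, (d) holds automatically, since light rays cross the boundary transversally. So the two-dimensional case of [7, Theorem 1.2] is also recovered.

## 6. Proofs of the corollaries

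**Proof of Corollary C.** Locally write $\Omega=\{s>f(z)\}$ with $f\in C^{1,1}$, and put $\rho=s-f(z)$. At almost every $z$, the function $f$ is twice differentiable. At such a point, the inward second fundamental form on a lightlike tangent vector $w$ is, up to a positive factor, $-(\rho\circ\gamma_w)''(0)$.

(a)⇒(a′). Let $z_0$ be such a point, with timelike tangent hyperplane. Let $f_0$ be the quadratic Taylor polynomial of $f$ at $z_0$. Then $s-f_0(z)-\epsilon|z-z_0|^2$ is a timelike barrier. Apply (1) and let $\epsilon\downarrow0$.

(a′)⇒(a). Up to a positive factor, a timelike barrier at the point over $z=0$ has the form $\varphi=s-f_1(z)$. Here $f_1$ is smooth, $f_1\ge f$ and $f_1(0)=f(0)$. Let $w$ be a lightlike tangent vector at this point. The semiconvex function $f-f_1-|z|^4$ has a strict local maximum at $0$.

Jensen's lemma [3, Lemma A.3] says that the local maximum points near $0$ of its arbitrarily small linear perturbations form a set of positive measure. So there are points $z_j\to0$ at which $f$ is twice differentiable, (a′) holds, and
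$$D^2f(z_j)\le D^2f_1(z_j)+o(1).$$
Also $Df(z_j)\to Df_1(0)$. A timelike hyperplane meets the cone transversally, so there are lightlike tangent vectors $w_j\to w$ at the boundary points over $z_j$. Therefore
$$0\ge(\rho\circ\gamma_{w_j})''(0)\ge(\varphi\circ\gamma_w)''(0)-o(1),$$
which proves (1).

By Theorem B, it remains to compare (d) and (d′). Clearly (d′) implies (d). Conversely, assume (d), and let $\gamma:[0,\ell]\to\overline\Omega$ be a light segment with endpoints in $\Omega$. Choose a smooth vector field pointing strictly inwards along $\partial\Omega$. Let $c_k(t)$ be the image of $\gamma(t)$ under its flow for time $t(\ell-t)/k$. For large $k$ these curves lie in $\Omega$. They have the same endpoints as $\gamma$ and converge to it. Lemma 3 shows that $\gamma$ lies in $\Omega$. ∎

**Proof of Corollary D.** Part 1 follows from Theorem A, since (a) is local. For part 2, we verify (2).

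Let $\Omega=\bigcup_j\Omega_j$ be an increasing union. By compactness, a path in $\mathcal S(\Omega)$ that meets $\mathcal S_0(\Omega)$ is, for large $j$, a path in $\mathcal S(\Omega_j)$ that meets $\mathcal S_0(\Omega_j)$. So it lies in $\mathcal S_0(\Omega_j)\subset\mathcal S_0(\Omega)$.

Let $\Omega$ be the interior of $\bigcap_i\Omega_i$, and let $\mathcal K$ be a component of $\mathcal S(\Omega)$ that meets $\mathcal S_0(\Omega)$. By (2) for $\Omega_i$, all segments of $\mathcal K$ lie in every $\Omega_i$. Their union is open, because $\mathcal K$ is open and each map $w\mapsto\gamma_w(t)$ is a submersion. Hence they lie in $\Omega$.

For the last assertion, take the interior of the intersection of all causally simple open sets containing the given one. ∎

## 7. Proof of Theorem E

Put
$$W=\tfrac12(1+|y|^2)^{3/4},\qquad V=\tfrac12|y|^2-W,$$
so that $g=-2\,du\,dv+|dy|^2-2V\,du^2$. We use the inequalities
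$$-\tfrac12\le V\le\tfrac12|y|^2,\qquad 0\le y\cdot\nabla W\le\tfrac32W. \tag{8}$$
The complete Killing field $\partial_u+\partial_v$ has squared norm $-2-2V\le-1$. So $g$ is stationary, and we time-orient it by this field. The future causal vectors are the positive multiples of $\partial_v$ and of the vectors $(1,y',v')$ with
$$v'\ge\tfrac12|y'|^2-V(y). \tag{9}$$

**Completeness.** Along a geodesic, $\dot u$ and $\dot v+2V\dot u$ are constant, and $\ddot y=-\dot u^2\nabla V$. Since $\nabla V$ is globally Lipschitz, all geodesics are complete.

**Causal continuity.** Put $\zeta=v/(1+|y|^2)$. On a vector satisfying (9),
$$\zeta'=\frac{v'-2\zeta\,y\cdot y'}{1+|y|^2}\ge-\frac{(2\zeta^2+\frac12)|y|^2}{1+|y|^2}\ge-2(1+\zeta^2).$$
So the differential of $3u+\arctan\zeta$ is positive on all future causal vectors. Hence $g$ is stably causal, and in particular strongly causal.

Let $\chi_t$ be the flow of $\partial_u+\partial_v$. If $q\in\overline{I^+(p)}$, then $p\ll\chi_t(q)$ for all $t>0$. Thus $\chi_{-t}(p)\ll q$, and $p\in\overline{I^-(q)}$. The converse is symmetric. So $g$ is reflecting, and therefore causally continuous.

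**Failure of causal simplicity.** Let $p$ be the origin and $T>\pi$. For $y(u)=A\sin(\pi u/T)\,e$ with $|e|=1$,
$$\int_0^T\big(\tfrac12|y'|^2-V\big)\,du=\frac{A^2T}{4}\Big(\frac{\pi^2}{T^2}-1\Big)+O(A^{3/2})\longrightarrow-\infty\qquad(A\to\infty).$$
Lift $y$ to a lightlike curve from $p$ using equality in (9), and then follow $\partial_v$. For large $A$ this shows $(T,0,-1)\in J^+(p)$. Hence $q=(\pi,0,-1)$ lies in $\overline{J^+(p)}$.

Suppose $q\in J^+(p)$. By (F1), a piecewise smooth timelike curve or a light segment joins $p$ to $q$. In either case it can be parametrized by $u$. Then (8), (9) and Wirtinger's inequality give
$$-1\ge\tfrac12\int_0^\pi\big(|y'|^2-|y|^2\big)\,du\ge0,$$
which is absurd. So $J^+(p)$ is not closed.

**Pseudoconvexity.** We prove this for all causal geodesics. Consider a segment with endpoints in $\{|u|,|y|,|v|\le R\}$, where $R\ge1$. If $\dot u=0$, it is tangent to $\partial_v$ and stays in this set. Otherwise, parametrize it by $u\in[u_0,u_1]$, so that $y''=-\nabla V$.

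Let $A=\max|y|$, and suppose $A\ge2R$. The maximum is attained at an interior point $u_*$. There $(|y|^2)''\le0$, which gives $|y'|^2\le y\cdot\nabla V\le A^2$. So the conserved energy $\frac12|y'|^2+V$ is at most $A^2$. By (8), $|y'|\le2A$ on the whole segment.

Since $|y|\le A/2$ at the endpoints, the interval $[u_*-\frac14,u_*+\frac14]$ lies in $[u_0,u_1]$. On this interval $|y|\ge A/2$. The equation of motion and (8) give
$$\tfrac12|y'|^2-V=\tfrac12(y\cdot y')'+W-\tfrac12\,y\cdot\nabla W\ \ge\ \tfrac12(y\cdot y')'+\tfrac14W.$$
Integrating and using (9), we obtain
$$2R\ge v(u_1)-v(u_0)\ge-2RA+\tfrac1{16}(A/2)^{3/2}.$$
So $A$ is bounded in terms of $R$.

Finally, $v'\ge-A^2/2$ by (8) and (9). Comparing with both endpoints gives $|v|\le R+RA^2$ along the segment. Thus all these segments lie in one compact set.

The spacetime is therefore null pseudoconvex. It is strongly causal, so its lightspace is Hausdorff by Low's theorem [10]. ∎

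Together with [6, Theorem 2.7], Theorem E shows that, among causally continuous spacetimes, neither causal simplicity nor Hausdorffness of the lightspace implies the other. So neither requirement is redundant in the step "causally simple with $T_2$-lightspace" of the causal ladder proposed in [7].
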